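\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\hn}{\widehat{\operatorname{h}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmpl}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title[Siegel's lemma over finitely generated fields]{Siegel's lemma and Zhang's inequality over finitely generated fields}
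\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of transcendence degree $b\ge1$ over $\Q$. We show that the absolute Siegel lemma and Zhang's inequality hold for a Moriwaki height on $\ov K$ if and only if its polarization satisfies the Moriwaki condition. For a big polarization, the best exponent in Siegel's lemma for one equation in $n$ unknowns has order $n^{-1/(b+1)}$, even when all algebraic solutions are allowed. For $n\le b+2$, no exponent is better than the trivial one.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{RT}, Roy and Thunder proved a version of Siegel's lemma over $\ov\Q$ in which no discriminant appears. In its simplest form, it says that an equation
\begin{equation}\label{eq:lin}
a_1x_1+\dots+a_nx_n=0
\end{equation}
has a nonzero algebraic solution with
\begin{equation}\label{eq:siegel}
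\h(x)\le \frac{\h(a)}{n-1}+c(n).
\end{equation}
This \emph{absolute Siegel lemma} also follows from Zhang's theorem on successive minima \cite[Theorem 5.2]{Zh}, which gives, for a projective variety $Z$,
\begin{equation}\label{eq:zhang}
\inf_{x}\h(x)\le \frac{\h(Z)}{(\dim Z+1)\deg Z},
\end{equation}
the infimum being over the algebraic points of $Z$.

Moriwaki \cite{Mo} extended the theory of heights to a finitely generated extension $K$ of $\Q$. His heights depend on a \emph{polarization}, that is, a nef Hermitian line bundle $\ov H$ on an arithmetic variety with function field $K$. Suppose that $K$ has transcendence degree $b\ge1$ and that $H$ has positive degree on the generic fibre. There are then two cases. When the arithmetic self-intersection $\ov H{}^{b+1}$ is positive, the polarization is \emph{big} and Northcott's theorem holds \cite[Theorem 4.3]{Mo}. When $\ov H{}^{b+1}=0$, the polarization is said to satisfy the \emph{Moriwaki condition}, and Zhang's inequality holds \cite[Corollary 5.2]{Mo}. The later treatments of successive minima by Yuan and Zhang \cite{YZ1} and by Carney \cite[Theorem 6.4]{Ca} keep this condition.

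These results leave open whether \eqref{eq:siegel} and \eqref{eq:zhang} hold for big polarizations. Several obstructions to Siegel's lemma are known for solutions in a field that is not algebraically closed. For instance, Gaudron and R\'emond \cite{GR} showed that it fails in the subfields of $\ov\Q$ of infinite degree with the Northcott property, and Chen and Moriwaki \cite{CM} pointed out that Minkowski's theorem can fail over an adelic curve. In our problem, the solution may have any degree over $K$, and Northcott's theorem says nothing about such solutions.

In this paper, we settle this question and determine the order of the exponent that replaces $1/(n-1)$. Let $\kappa_n$ be the infimum of the numbers $\kappa$ such that every equation \eqref{eq:lin} over $K$ has a nonzero solution over $\ov K$ with $\h(x)\le\kappa\h(a)+O(1)$. Under the Moriwaki condition, $\kappa_n=1/(n-1)$. For every big polarization, we prove that
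\[
\kappa_n=1\quad\text{for } n\le b+2
\]
and that, for all $n\ge 2$,
\[
\frac{1}{((b+1)!\,n)^{1/(b+1)}}\le\kappa_n\le\frac{C}{n^{1/(b+1)}}
\]
with $C$ depending only on $K$ and $\ov H$ (Theorem \ref{thm:main}). The upper bound is already attained by solutions in $K$. Hence algebraic extensions improve the exponent by a bounded factor at most. It follows that the Moriwaki condition is necessary and sufficient for each of \eqref{eq:siegel} and \eqref{eq:zhang}. Without it, Zhang's inequality fails for lines in the plane, and it fails by an arbitrarily large factor for hyperplanes of large dimension (Corollaries \ref{cor:fail} and \ref{cor:equiv}).

The lower bound is proved in two steps. In \S\ref{sec:approx} we show that a multiple of a big polarization can be approximated by the polarization defined by a single point $u\in\PP^{b+1}(K)$. In \S\ref{sec:hyp} we show that, for the latter, a hypersurface of bounded degree through a large power of $u$ has at least the height of that power, up to a constant (Theorem \ref{thm:hyp}). To see this, we integrate an elementary local inequality over the places of a second, smaller, polarization that is adapted to the hypersurface.

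\section{Heights and polarizations}\label{sec:heights}

In this section we fix our notation and collect the results from arithmetic intersection theory that we need.

An \emph{arithmetic variety} is a normal integral scheme, flat and projective over $\Z$. Hermitian line bundles are written additively, and their metrics are continuous and invariant under complex conjugation. A Hermitian line bundle is \emph{nef} if its metric is a uniform limit of smooth semipositive ones and it has nonnegative degree on every integral one-dimensional subscheme. A section is \emph{small} if its norm is at most $1$ everywhere.

For $c\in\R$, we denote by $c\ov F$ the trivial bundle with $\|1\|=e^{-c}$. It is nef for $c\ge0$. Intersecting with $\ov F$ gives the geometric intersection number on the fibre over $\Q$. We denote by $\ov O$ the universal bundle of $\PP^r_\Z$ with its canonical metric, given by the maximum of the absolute values of the coordinates. It is nef, and $\ov O{}^{r+1}=0$.

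We use the projection formula freely, in the form given in \cite[Proposition 2.3]{BPS}. We also use the following facts on an arithmetic variety of dimension $D$. In them, $\ov M,\ov N,\ov M_1,\dots,\ov M_{D-1}$ are nef.
\begin{enumerate}
\item[(a)] The intersection number of nef Hermitian line bundles on an effective cycle is nonnegative \cite[Proposition 2.3]{Mo}.
\item[(b)] If $s$ is a nonzero section of $\ov L=\ov M-\ov N$, then \cite[Th\'eor\`eme 1.4]{CT}
\[
\ov L\cdot\ov M_1\cdots\ov M_{D-1}=\ov M_1\cdots\ov M_{D-1}\cdot\dv(s)-\int\log\|s\|\bigwedge_i\mathrm c_1(\ov M_i).
\]
\item[(c)] If $\ov M{}^D>D\,\ov M{}^{D-1}\cdot\ov N$, then a positive multiple of $\ov M-\ov N$ has a nonzero small section. This is Yuan's bigness theorem \cite{Yu}, see also \cite[\S5.2]{YZ2}.
\end{enumerate}

From now on, $K$ is a finitely generated extension of $\Q$ of transcendence degree $b\ge1$. A \emph{model} is an arithmetic variety whose function field is a finite extension $K'\subset\ov K$ of $K$. We divide intersection numbers on a model by $[K':K]$. They are then unchanged by pulling back to a higher model, and we omit these pull-backs from the notation. For a nef $\ov M$ on a model, we set $\deg\ov M=\ov F\cdot\ov M{}^b$.

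We write $\ov L\le\ov M$ if, on a common model, a positive multiple of $\ov M-\ov L$ has a nonzero small section. This relation is transitive and compatible with sums, and it extends to rational multiples. By (a) and (b),
\begin{equation}\label{eq:mono}
\ov L_0\cdots\ov L_b\le\ov M_0\cdots\ov M_b
\quad\text{if all factors are nef and }\ov L_i\le\ov M_i.
\end{equation}
By (c), if $\ov M$ is nef with $\ov M{}^{b+1}>0$, then
\begin{equation}\label{eq:dom}
\text{for each nef }\ov N\text{ there is an integer }c\ge1\text{ with }\ov N\le c\ov M.
\end{equation}

A point $x\in\PP^r(\ov K)$ extends to a morphism from some model to $\PP^r_\Z$. We set $\ov L_x=x^*\ov O$, which is nef. Concretely, $L_x$ is the fractional ideal sheaf generated by the coordinates $x_i$, with $\|s\|=|s|/\max_i|x_i|$. The \emph{height} of $x$ with respect to a nef $\ov M$ is
\[
\h_{\ov M}(x)=\ov L_x\cdot\ov M{}^b\ge0.
\]
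The height of a nonzero polynomial is that of its vector of coefficients. For $k\ge1$, the point $x^{[k]}=(x_0^k:\dots:x_r^k)$ satisfies $\ov L_{x^{[k]}}=k\ov L_x$.

This height can be computed place by place. Choose a model carrying $\ov M$, whose function field $K'$ contains the $x_i$. Each prime divisor $V$ of the model gives the non-Archimedean absolute value $\exp(-(\ov M{}^b\cdot V)\operatorname{ord}_V)$, to which we give mass $1$. Each embedding $K'\hookrightarrow\C$ gives an Archimedean absolute value, and we measure these embeddings by $\mathrm c_1(\ov M)^b/[K':K]$, of total mass $\deg\ov M$. Let $\mu_{\ov M}$ be the resulting measure, and write $\|x\|_w=\max_i|x_i|_w$ for a place $w$. Then, for $\gamma\in (K')^\times$,
\begin{equation}\label{eq:int}
\int\log|\gamma|_w\dd\mu_{\ov M}(w)=0,\qquad
\h_{\ov M}(x)=\int\log\|x\|_w\dd\mu_{\ov M}(w).
\end{equation}
See \cite[Proposition 3.2.2]{Mo} for smooth metrics, and \cite[Proposition 1.2, Example 2.2 and Theorem 2.4]{BPS} for the continuous metrics that we need.

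\begin{exmpl}\label{ex:poly}
Let $K=\Q(t_1,\dots,t_b)$, and consider $\ov M=\ov O+\lambda\ov F$ on $\PP^b_\Z$ with $\lambda\ge0$. Then $\deg\ov M=1$ and $\ov M{}^{b+1}=(b+1)\lambda$. Let $P_0,\dots,P_r\in\Z[t_1,\dots,t_b]$ be coprime. Expanding $\ov M{}^b$ and applying \eqref{eq:int} to $\ov O$, as in \cite[Examples 1.1 and 1.4]{BPS}, we get
\begin{equation}\label{eq:poly}
\h_{\ov M}(P_0:\dots:P_r)=\int_{(S^1)^b}\log\max_i|P_i|+b\lambda\max_i\deg P_i,
\end{equation}
where the integral is for the Haar probability measure. If the $P_i$ are not coprime, the right-hand side is still an upper bound.
\end{exmpl}

For the rest of the paper, we fix a nef $\ov H$ on an arithmetic variety $\cB$ with function field $K$, such that $\deg\ov H>0$. We write $\h=\h_{\ov H}$. Let $Z\subset\PP^r_K$ be an integral subvariety of dimension $e$, with closure $\cZ$ in $\cB\times\PP^r_\Z$. Its height and its normalized height are
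\[
\h(Z)=\ov O{}^{e+1}\cdot\ov H{}^b\cdot\cZ,\qquad
\hn(Z)=\frac{\h(Z)}{(e+1)\deg Z}.
\]
When $e=0$, we have $\hn(Z)=\h(x)$ for every $x\in Z(\ov K)$.

\begin{exmpl}\label{ex:hyperplane}
For $a\in\PP^{n-1}(K)$, let $Z_a\subset\PP^{n-1}_K$ be the hyperplane \eqref{eq:lin}. Replace $\cB$ by a birational model on which $a$ is a morphism. The linear form $\sum_ia_ix_i$ is a small section of $\ov L_a+\ov O+\log(n)\ov F$ on $\cB\times\PP^{n-1}_\Z$, and its divisor contains the closure of $Z_a$. Intersecting with $\ov O{}^{n-1}\cdot\ov H{}^b$ and using (a), (b) and the projection formula, we obtain
\begin{equation}\label{eq:hyperplane}
\hn(Z_a)\le\frac{\h(a)+\log(n)\deg\ov H}{n-1}.
\end{equation}
\end{exmpl}

The next result is due to Moriwaki \cite[Corollary 5.2]{Mo}. We include a proof, along the lines of his and Zhang's, because we allow continuous metrics.

\begin{prop}\label{prop:moriwaki}
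If $\ov H{}^{b+1}=0$, then every integral subvariety $Z\subset\PP^r_K$ satisfies $\inf_{x\in Z(\ov K)}\h(x)\le\hn(Z)$.
\end{prop}

\begin{proof}
Let $e=\dim Z\ge1$ and $\varepsilon>0$. By induction on $e$, it is enough to find an integral $Z'\subset Z$ of dimension $e-1$ with $\hn(Z')\le\hn(Z)+\varepsilon$.

On the normalization of $\cZ$, put $\ov M=\ov O+N\ov H$ for an integer $N\ge1$. By the projection formula and the hypothesis, the intersection numbers with more than $b$ factors $\ov H$ vanish. Hence
\begin{align*}
\ov M{}^{e+b+1}&=\tbinom{e+b+1}{b}N^b\h(Z)+O(N^{b-1}),\\
\ov M{}^{e+b}\cdot\ov F&=\tbinom{e+b}{b}N^b\deg Z\deg\ov H+O(N^{b-1}).
\end{align*}
Define $c$ by $c\deg\ov H=\hn(Z)-\varepsilon$. For $N$ large,
\[
\ov M{}^{e+b+1}>(e+b+1)\,c\,\ov M{}^{e+b}\cdot\ov F.
\]
Apply (c) to the pair $(\ov M,c\ov F)$ if $c\ge0$, and to the pair $(\ov M-c\ov F,0)$ if $c<0$. We get a nonzero small section $s$ of $k(\ov M-c\ov F)$ for some $k\ge1$. By (b),
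\[
\ov O{}^e\cdot\ov H{}^b\cdot\dv(s)\le k\,\ov O{}^e\cdot\ov H{}^b\cdot(\ov M-c\ov F)=k\deg Z\,(e\,\hn(Z)+\varepsilon).
\]
The components of $\dv(s)$ that dominate $\cB$ define an effective cycle of degree $k\deg Z$ on $Z$. The other components contribute nonnegatively by (a). So one of the former gives the required $Z'$.
\end{proof}

\section{Approximation of big polarizations}\label{sec:approx}

In this section we show that a big polarization is, up to an arbitrarily small error, defined by $b+2$ functions. This is a form of Noether normalization with control of the metric. For normalization over $\Z$ without such control, see \cite{CMPT}.

We use two theorems of Zhang. Let $\ov A$ be a Hermitian line bundle on an arithmetic variety with smooth generic fibre. Suppose that $A$ is ample and that its metric is smooth and semipositive.
\begin{enumerate}
\item[(d)] For each $\eta>0$, there are $m\ge1$ and holomorphic sections $l_1,\dots,l_R$ of $mA$ with $e^{-\eta m}\le\max_j\|l_j\|\le1$ everywhere. This follows from \cite[Theorem 3.5]{Zh} and compactness.
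\item[(e)] If $\ov A{}^{\dim Y}\cdot Y>0$ for every integral closed subscheme $Y$ that is flat over $\Z$, then for all large $m$ the group of global sections of $mA$ is generated by small sections \cite[Theorem 4.2 and Corollary 4.8]{Zh}.
\end{enumerate}

\begin{lem}\label{lem:sections}
Suppose that $\cB$ has smooth generic fibre. Let $\ov A$ on $\cB$ be as above, with $\ov A-\ov F$ nef. Then there are $N\ge1$ and sections $s_0,\dots,s_{b+1}\in H^0(\cB,NA)$, with no common zero on $\cB$, such that
\[
e^{-N/3}\le\max_i\|s_i(z)\|\le1\qquad\text{for all }z\in\cB(\C).
\]
\end{lem}

\begin{proof}
We first construct $q\ge1$ and real sections $\tau_0,\dots,\tau_b\in H^0(\cB,qA)\otimes\R$ with
\begin{equation}\label{eq:tau}
e^{-q/3}<\max_i\|\tau_i(z)\|\le\tfrac14\qquad\text{for all }z\in\cB(\C).
\end{equation}
Take $l_1,\dots,l_R$ as in (d), with $\eta=1/(3b+6)$. For $k\ge1$, put $\rho=e^{-mk/3}=e^{-(b+2)\eta mk}$ and
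\[
\sigma_i=\sum_{j=1}^Rc_{ij}\,l_j^k,\qquad i=0,\dots,b,
\]
where the $c_{ij}$ are independent and uniformly distributed in the complex disc of centre $0$ and radius $1/(2R)$. Then $\|\sigma_i\|\le1/2$.

Fix a Riemannian metric on $\cB(\C)$ that is invariant under conjugation. For the Chern connection we have $\|\nabla l_j^k\|\le k\|\nabla l_j\|$. So the functions $\|\sigma_i\|$ are $Ck$-Lipschitz, with $C$ independent of $k$ and of the $c_{ij}$. Choose a set $Y$ of $O((k/\rho)^{2b})$ points such that each point of $\cB(\C)$ is within distance $\rho/(Ck)$ of $Y$.

Given a point $y$, choose $j$ with $\|l_j(y)\|\ge e^{-\eta m}$. Once the other coefficients are fixed, the condition $\|\sigma_i(y)\|\le2\rho$ confines $c_{ij}$ to a disc of radius $2\rho e^{\eta mk}$. So this event has probability $O(\rho^2e^{2\eta mk})$. Therefore, the probability that some $y\in Y$ satisfies
\[
\min(\|\sigma_i(y)\|,\|\sigma_i(\ov y)\|)\le2\rho\qquad\text{for all }i=0,\dots,b
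\]
is
\[
O\big((k/\rho)^{2b}(\rho^2e^{2\eta mk})^{b+1}\big)=O(k^{2b}e^{-2\eta mk}).
\]
For $k$ large, we can thus choose the $c_{ij}$ so that this does not happen. By the Lipschitz bound, for each $z$ there is then an $i$ such that both $\|\sigma_i(z)\|$ and $\|\sigma_i(\ov z)\|$ exceed $\rho$. Let $\tau_i$ be the product of $\sigma_i$ with its complex conjugate section. It is real, and $\|\tau_i(z)\|=\|\sigma_i(z)\|\,\|\sigma_i(\ov z)\|$. This proves \eqref{eq:tau} with $q=2mk$.

We now pass to integral sections. Since $\ov A-\ov F$ is nef and $A$ is ample, (e) applies to $\ov A-\frac12\ov F$. So, for $r$ large, $H^0(\cB,rA)$ is generated by sections of norm at most $e^{-r/2}$. As this group has rank $O(r^b)$, every real section of $rA$ lies within $O(r^be^{-r/2})$ of an integral one.

Put $\tau_{b+1}=0$ and $\alpha=\min_z\max_i\|\tau_i(z)\|>e^{-q/3}$. For $i=0,\dots,b+1$, we choose successively $k_i\ge1$ and $s_i'\in H^0(\cB,k_iqA)$ such that:
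\begin{enumerate}
\item $\|s_i'\|\le1$ everywhere, and $\|s_i'(z)\|\ge e^{-k_iq/3}$ whenever $\|\tau_i(z)\|\ge\alpha$;
\item $s_i'$ does not vanish at any generic point of the common zero set $W_i$ of $s_0',\dots,s_{i-1}'$, where $W_0=\cB$.
\end{enumerate}
Let $\xi_1,\dots,\xi_p$ be the generic points of $W_i$. By ampleness, there are $r_0$ and sections $\beta_j\in H^0(\cB,r_0A)$ such that $\beta_j$ vanishes at $\xi_l$ exactly when $l\ne j$. For $k$ large, $(kq-r_0)A$ is globally generated, so it has a section of norm at most $e^{-(kq-r_0)/2}$ that does not vanish at $\xi_j$. Let $\beta_j'$ be the product of this section with $\beta_j$.

Choose an integral section within $O(k^be^{-kq/2})$ of $\tau_i^k$, and add $\beta_j'$ to it for each $j$ such that it vanishes at $\xi_j$. The result satisfies (2), and it is still within $O(k^be^{-kq/2})$ of $\tau_i^k$. Since $\alpha>e^{-q/3}$, it satisfies (1) for $k=k_i$ large enough.

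By (2), the dimension of $W_i$ drops at each step until this set is empty. Since $\dim\cB=b+1$, the sections $s_0',\dots,s_{b+1}'$ have no common zero. We conclude by taking $N=q\prod_ik_i$ and $s_i=(s_i')^{N/(k_iq)}$.
\end{proof}

\begin{prop}\label{prop:approx}
Suppose that $\ov H{}^{b+1}>0$. For each rational $\varepsilon>0$, there are $u\in\PP^{b+1}(K)$ and an integer $N\ge1$ such that
\[
N\ov H\le\ov L_u\le(1+\varepsilon)N\ov H.
\]
\end{prop}

\begin{proof}
After a birational modification, we can assume that $\cB$ has smooth generic fibre. Let $\ov A_0$ be a very ample line bundle on $\cB$, with the Fubini--Study metric given by a projective embedding over $\Z$. It is nef, and $\ov A_0\ge0$. By \eqref{eq:dom}, there is $c$ with $\ov A_0+3\ov F\le c\ov H$.

Fix an integer $\nu\ge c/\varepsilon$. Let $\ov H{}'$ be $H$ with a smooth semipositive metric that differs from the given one by a factor between $e^{-1/\nu}$ and $e^{1/\nu}$. Put $\ov A=\nu\ov H{}'+\ov A_0+2\ov F$. Then $A$ is ample, $\ov A-\ov F$ is nef, and
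\[
\nu\ov H\le\ov A-\ov F,\qquad \ov A\le(\nu+c)\ov H\le(1+\varepsilon)\nu\ov H.
\]
Lemma \ref{lem:sections} gives sections $s_i$ of some multiple $N_0A$. Set $u=(s_0:\dots:s_{b+1})$. Then $\ov L_u$ is $N_0\ov A$ with its metric divided by $\max_i\|s_i\|$. Hence $N_0(\ov A-\ov F)\le\ov L_u\le N_0\ov A$, and the statement holds with $N=N_0\nu$.
\end{proof}

\section{Heights of hypersurfaces through a point}\label{sec:hyp}

In this section we prove our main estimate. Its point is that the constant does not depend on the field of definition of the hypersurface. We start by computing the height of a point with respect to the polarization given by one of its projections.

\begin{lem}\label{lem:projection}
Let $v=(v_0:\dots:v_{b+1})\in\PP^{b+1}(\ov K)$ be different from $(0:\dots:0:1)$. Put $v'=(v_0:\dots:v_b)$ and $\ov M=\ov L_{v'}$. Then
\[
\ov M\le\ov L_v,\qquad \h_{\ov M}(v')=0,\qquad \h_{\ov M}(v)=\ov L_v{}^{b+1}.
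\]
\end{lem}

\begin{proof}
We work on a model where $v$ and $v'$ are morphisms. The inclusion of fractional ideals $M\subset L_v$ is a section $s$ of $\ov L_v-\ov M$, with
\[
\|s\|=\frac{\max_{i\le b}|v_i|}{\max_{i\le b+1}|v_i|}\le1.
\]
This gives the first statement. The second one follows from the projection formula, because $\ov O{}^{b+1}=0$ on $\PP^b_\Z$.

For the third one, we write
\[
\ov L_v{}^{b+1}-\ov L_v\cdot\ov M{}^b=\sum_{j=1}^b(\ov L_v-\ov M)\cdot\ov L_v{}^j\cdot\ov M{}^{b-j}
\]
and compute each term by applying (b) to $s$. Along $\dv(s)$, the sections $v_0,\dots,v_b$ of $L_v$ vanish. There, $\ov L_v$ is trivialized by $v_{b+1}$, which has norm $1$. Since $j\ge1$, the contribution of $\dv(s)$ is zero.

The function $\log\|s\|$ vanishes outside the open set where $|v_{b+1}|>\max_{i\le b}|v_i|$. On this set the metric of $\ov L_v$ is flat, and so the measure $\mathrm c_1(\ov L_v)^j\wedge\mathrm c_1(\ov M)^{b-j}$ vanishes on it. Hence the integral in (b) is zero too.
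\end{proof}

\begin{thm}\label{thm:hyp}
Let $u\in\PP^{b+1}(K)$ and $\ov L=\ov L_u$, and suppose that $\ov L{}^{b+1}>0$. For each $d\ge1$, there is a constant $c=c(u,d)$ with the following property. If $k\ge1$ and $G\in\ov K[U_0,\dots,U_{b+1}]$ is a nonzero form of degree $d$ that vanishes at $u^{[k]}$, then
\[
\h_{\ov L}(G)\ge k\,\ov L{}^{b+1}-c=\h_{\ov L}(u^{[k]})-c.
\]
\end{thm}

\begin{proof}
By \eqref{eq:dom}, there is an integer $c_1$ with $\log(d+1)\ov F\le c_1\ov L$. Since heights are nonnegative, we can assume that $k>c_1$.

The polynomial $G(U_0,\dots,U_b,1)$ is nonzero and has degree at most $d$. So there are $p_0,\dots,p_b\in\{0,\dots,d\}$ with
\[
\gamma=G(p_0,\dots,p_b,1)\ne0.
\]
Put $v_i=u_i^k-p_iu_{b+1}^k$ for $i\le b$, and $v_{b+1}=u_{b+1}^k$. This change of coordinates is invertible over $\Z$. Both it and its inverse multiply the maximum norm by at most $d+1$. Hence
\begin{equation}\label{eq:sandwich}
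(k-c_1)\ov L\le\ov L_v\le(k+c_1)\ov L.
\end{equation}
As $G$ vanishes at $u^{[k]}$ but not at $(p_0:\dots:p_b:1)$, the vector $v'=(v_0,\dots,v_b)$ is nonzero. Put $\ov M=\ov L_{v'}$.

In the new coordinates, the equation $G(u^{[k]})=0$ reads
\begin{equation}\label{eq:monic}
\gamma\,v_{b+1}^d+\sum_{j=1}^dG_j(v')\,v_{b+1}^{d-j}=0,
\end{equation}
with $G_j$ a form of degree $j$. The element $\gamma$ and the coefficients of the $G_j$ are linear combinations of the coefficients of $G$, with integer multipliers bounded in terms of $b$ and $d$. We claim that, at every place $w$,
\begin{equation}\label{eq:local}
|\gamma|_w\,\|v\|_w\le C_w\,\|G\|_w\,\|v'\|_w,
\end{equation}
where $C_w=1$ if $w$ is non-Archimedean and $C_w=C(b,d)\ge1$ otherwise. If $\|v\|_w=\|v'\|_w$, this is the bound $|\gamma|_w\le C_w\|G\|_w$. If not, then $\|v\|_w=|v_{b+1}|_w>\|v'\|_w$, and \eqref{eq:local} follows on dividing \eqref{eq:monic} by $v_{b+1}^{d-1}$.

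We integrate the logarithm of \eqref{eq:local} with respect to $\mu_{\ov M}$, on a model whose function field contains the coefficients of $G$. By \eqref{eq:int},
\[
\h_{\ov M}(v)\le\h_{\ov M}(G)+\h_{\ov M}(v')+\log C(b,d)\deg\ov M.
\]
Lemma \ref{lem:projection}, together with \eqref{eq:mono} and \eqref{eq:sandwich}, gives $\h_{\ov M}(v')=0$ and
\begin{align*}
\h_{\ov M}(v)&\ge(k-c_1)^{b+1}\,\ov L{}^{b+1},\\
\h_{\ov M}(G)&\le(k+c_1)^b\h_{\ov L}(G),\\
\deg\ov M&\le(k+c_1)^b\deg\ov L.
\end{align*}
Therefore
\[
\h_{\ov L}(G)\ge\frac{(k-c_1)^{b+1}}{(k+c_1)^b}\,\ov L{}^{b+1}-\log C(b,d)\deg\ov L.
\]
The fraction equals $k+O(1)$, which proves the theorem.
\end{proof}

\begin{exmpl}
Let $K=\Q(t)$ and $u=(2:3t:1+t)$. This point defines a morphism $\PP^1_\Z\to\PP^2_\Z$, and we take $\ov H=\ov L_u$. With $z=3t/2$, we have $u=(6:6z:3+2z)$. By Lemma \ref{lem:projection} and \eqref{eq:poly},
\[
\ov H{}^2=\int_{S^1}\log\max(6,|3+2z|)=\log6.
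\]
So the equation
\[
2^kx_1+(3t)^kx_2+(1+t)^kx_3=0
\]
has height $k\log6$. By Theorem \ref{thm:hyp} with $d=1$, each of its nonzero solutions over $\ov{\Q(t)}$ has height at least $k\log6-O(1)$. The bound \eqref{eq:siegel} would give a solution of height at most $\frac k2\log6+O(1)$.
\end{exmpl}

\section{The exponent in Siegel's lemma}\label{sec:siegel}

We now combine the results of the two previous sections.

\begin{defn}
For $n\ge2$, we denote by $\kappa_n$ the infimum of the numbers $\kappa\ge0$ with the following property. There is a constant $c$ such that, for every $a\in\PP^{n-1}(K)$, some $x\in Z_a(\ov K)$ satisfies $\h(x)\le\kappa\h(a)+c$. We define $\kappa_n'$ in the same way, but requiring that $x\in Z_a(K)$.
\end{defn}

The hyperplane $Z_a$ contains either $(1:0:\dots:0)$ or $(a_2:-a_1:0:\dots:0)$. Hence $\kappa_n\le\kappa_n'\le1$.

\begin{thm}\label{thm:main}
Let $K$ be a finitely generated extension of $\Q$ of transcendence degree $b\ge1$, and $\ov H$ a polarization with $\deg\ov H>0$. Let $n\ge2$.
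\begin{enumerate}
\item\label{it:null} If $\ov H{}^{b+1}=0$, then $\kappa_n=1/(n-1)$.
\item\label{it:lower} If $\ov H{}^{b+1}>0$, then $\kappa_n\ge1/d$ for each integer $d\ge1$ with $n\le\binom{d+b+1}{b+1}$. In particular, $\kappa_n=1$ for $n\le b+2$, and $\kappa_n\ge((b+1)!\,n)^{-1/(b+1)}$ for all $n$.
\item\label{it:upper} If $\ov H{}^{b+1}>0$, then $\kappa_n'\le Cn^{-1/(b+1)}$, with $C$ depending only on $K$ and $\ov H$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:null} The upper bound follows from Proposition \ref{prop:moriwaki} and \eqref{eq:hyperplane}. For the lower bound, take $a=(1:2^k:\dots:2^{(n-1)k})$, whose height is $(n-1)k\log(2)\deg\ov H$. Let $x\in Z_a(\ov K)$ and let $x_j$ be its last nonzero coordinate. As in \eqref{eq:local}, we have $|x_j|_w\max(1,|2^k|_w)\le C_w\|x\|_w$, with $C_w=n$ at the Archimedean places and $C_w=1$ at the others. By \eqref{eq:int}, $\h(x)\ge(k\log2-\log n)\deg\ov H$. It remains to let $k\to\infty$.

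\smallskip
\eqref{it:lower} Fix a rational $\varepsilon>0$ and take $u$ and $N$ as in Proposition \ref{prop:approx}. By \eqref{eq:mono},
\[
\ov L_u{}^{b+1}\ge N^{b+1}\ov H{}^{b+1}>0.
\]
Since $n\le\binom{d+b+1}{b+1}$, there are distinct monomials $m_1,\dots,m_n$ of degree $d$ in $b+2$ variables, not all vanishing at $u$. For $k\ge1$, put
\[
a=(m_1(u)^k:\dots:m_n(u)^k)\in\PP^{n-1}(K).
\]
Then
\begin{equation}\label{eq:ha}
\h(a)\le dk\h(u)\le d(1+\varepsilon)\,kN\,\ov H{}^{b+1}.
\end{equation}
For each $x\in Z_a(\ov K)$, the form $G=\sum_ix_im_i$ is nonzero and vanishes at $u^{[k]}$. By \eqref{eq:mono} and Theorem \ref{thm:hyp},
\[
(1+\varepsilon)^bN^b\h(x)\ge\h_{\ov L_u}(x)\ge kN^{b+1}\ov H{}^{b+1}-c(u,d).
\]
Comparing with \eqref{eq:ha} and letting $k\to\infty$, we get $\kappa_n\ge d^{-1}(1+\varepsilon)^{-b-1}$. Since $\varepsilon$ is arbitrary, $\kappa_n\ge1/d$.

The two particular cases follow by taking $d=1$ and $d=\lfloor((b+1)!\,n)^{1/(b+1)}\rfloor$. The latter is allowed because $\binom{d+b+1}{b+1}\ge(d+1)^{b+1}/(b+1)!$.

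\smallskip
\eqref{it:upper} This is the classical box principle over a polynomial ring. Let $t_1,\dots,t_b$ be a transcendence basis of $K$. Put $K_0=\Q(t_1,\dots,t_b)$, and let $\omega_1,\dots,\omega_g$ be a basis of $K$ over $K_0$. Let $\h_0$ be the height on $\ov{K_0}=\ov K$ of Example \ref{ex:poly}, with $\lambda=1$. It is invariant under the Galois group of $K_0$. Both polarizations are big, so \eqref{eq:mono} and \eqref{eq:dom} show that each of $\h$ and $\h_0$ is at most a constant times the other. It is thus enough to prove the bound for $\h_0$. Since $\kappa_n'\le1$, we can also assume that
\[
\theta=3(g/n)^{1/(b+1)}\le1.
\]

A vector $x\in K_0^n$ satisfies \eqref{eq:lin} if and only if
\[
\sum_{i=1}^n\Tr_{K/K_0}(\omega_ja_i)\,x_i=0,\qquad j=1,\dots,g.
\]
Normalize $a$ so that one of its coordinates is $1$. Then each conjugate of $a$ has norm at least $1$ at each place, and so the maximum of these norms is at most their product. By \eqref{eq:int}, the matrix of the system, seen as a projective point, has height at most $g\h_0(a)+O(1)$.

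Scale this matrix so that its entries are coprime polynomials $P_{ij}\in\Z[t_1,\dots,t_b]$, and let $S$ be an integer that bounds its height. The coefficients of a polynomial $P$ are at most $2^{b\deg P}$ times its Mahler measure, and the integral in \eqref{eq:poly} is nonnegative. So \eqref{eq:poly} shows that the $P_{ij}$ have degree at most $S$ and coefficients of absolute value at most $e^S$.

Put $T=\lceil\theta S\rceil\le S$. Consider the vectors $x\in\Z[t_1,\dots,t_b]^n$ whose entries have partial degrees less than $T$ and coefficients in $[0,e^T]$. Their number is at least
\[
\exp(nT^{b+1})\ge\exp(g(3S)^{b+1}).
\]
The polynomials $\sum_iP_{ij}x_i$ have partial degrees less than $2S$ and coefficients of absolute value at most $nS^be^{2S}$. So the number of possible images of these vectors is at most
\[
(3nS^be^{2S})^{g(2S)^b}=\exp\big((1+o(1))\,g(2S)^{b+1}\big)\qquad\text{as }S\to\infty.
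\]
If $S$ exceeds a constant depending only on $n$ and $b$, then two of these vectors have the same image. Their difference $x$ is a nonzero solution of \eqref{eq:lin}, and Example \ref{ex:poly} gives
\[
\h_0(x)\le T+b\log T+b^2T\le(b+1)^2T.
\]
We can take $S=g\h_0(a)+O(1)$. Then $\h_0(x)\le(b+1)^2g\,\theta\h_0(a)+O(1)$, as required.
\end{proof}

\begin{cor}\label{cor:fail}
Suppose that $\ov H{}^{b+1}>0$. Let $2\le n\le\binom{d+b+1}{b+1}$ and $0\le\lambda<(n-1)/d$. Then
\[
\inf_{x\in Z(\ov K)}\h(x)-\lambda\,\hn(Z)
\]
is unbounded above as $Z$ runs over the hyperplanes of $\PP^{n-1}_K$. In particular, this holds for lines in $\PP^2_K$ and each $\lambda\in[0,2)$. It holds for any given $\lambda\ge0$ when $n$ is large enough.
\end{cor}

\begin{proof}
Otherwise, \eqref{eq:hyperplane} would give $\kappa_n\le\lambda/(n-1)<1/d$, contradicting Theorem \ref{thm:main}\eqref{it:lower}. For lines, take $n=3$ and $d=1$. For the last statement, note that we can take $d=O(n^{1/2})$.
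\end{proof}

\begin{cor}\label{cor:equiv}
The following conditions are equivalent:
\begin{enumerate}
\item $\ov H$ satisfies the Moriwaki condition $\ov H{}^{b+1}=0$;
\item Zhang's inequality \eqref{eq:zhang} holds for every integral subvariety of a projective space over $K$;
\item for each $n\ge2$, there is a constant $c(n)$ such that every equation \eqref{eq:lin} over $K$ has a nonzero solution over $\ov K$ satisfying \eqref{eq:siegel};
\item $\kappa_3<1$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) implies (2) by Proposition \ref{prop:moriwaki}, and (2) implies (3) by \eqref{eq:hyperplane}. Condition (3) gives $\kappa_3\le1/2$. Finally, (4) implies (1) by Theorem \ref{thm:main}\eqref{it:lower}, since $3\le b+2$.
\end{proof}

\begin{rem}
Moriwaki also considers the heights $\ov L_x\cdot\ov H_1\cdots\ov H_b$ attached to a family of nef and big Hermitian line bundles. By \eqref{eq:mono} and \eqref{eq:dom}, any two such heights agree up to a bounded factor. Hence, for all of them, the best exponent has order $n^{-1/(b+1)}$, and \eqref{eq:siegel} fails for large $n$. We have not determined the exact value of $\kappa_n$ for big polarizations when $n>b+2$.
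\end{rem}

\begin{thebibliography}{CMPT}

\bibitem[BPS]{BPS} J.~I. Burgos Gil, P.~Philippon and M.~Sombra, \emph{Height of varieties over finitely generated fields}, Kyoto J. Math. \textbf{56} (2016).

\bibitem[Ca]{Ca} A.~Carney, \emph{Heights and arithmetic dynamics over finitely generated fields}, arXiv:2010.07200.

\bibitem[CT]{CT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[CM]{CM} H.~Chen and A.~Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math., vol. 2258, Springer, 2020.

\bibitem[CMPT]{CMPT} T.~Chinburg, L.~Moret-Bailly, G.~Pappas and M.~J. Taylor, \emph{Finite morphisms to projective space and capacity theory}, J. Reine Angew. Math. \textbf{727} (2017).

\bibitem[GR]{GR} \'E.~Gaudron and G.~R\'emond, \emph{Corps de Siegel}, J. Reine Angew. Math. \textbf{726} (2017).

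\bibitem[Mo]{Mo} A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. \textbf{140} (2000).

\bibitem[RT]{RT} D.~Roy and J.~L. Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996).

\bibitem[Yu]{Yu} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008).

\bibitem[YZ1]{YZ1} X.~Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles II}, arXiv:1304.3539.

\bibitem[YZ2]{YZ2} X.~Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995).

\end{thebibliography}

\end{document}
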